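\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A short proof of the Boundary Point Principle\\
for divergence-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a single elementary proof of the elliptic and parabolic boundary point
lemmas of Apushkinskaya and Nazarov, which concern divergence-type equations
with Dini leading coefficients and a drift in a weighted Kato class. The proof
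uses only the heat kernel and the $L^2$ existence theorem. It also shows that
one of the two conditions on the parabolic drift can be dropped.
\end{abstract}

\section{Introduction}

The Boundary Point Principle asserts that, for sufficiently regular
coefficients and domains, \textit{a nonconstant supersolution has a nonzero
normal derivative at a boundary point where it is minimal.} It is due to
S.~Zaremba \cite{Z10} for the Laplacian, and to E.~Hopf \cite{H52} and
O.A.~Oleinik \cite{O52} for elliptic equations in nondivergence form. The
parabolic theory goes back to L.~Nirenberg \cite{N53} and A.~Friedman
\cite{F58}. A detailed history is given in the survey \cite{AN22}.

For the divergence-type operator
\begin{equation}\label{L}
\cL u:=-\dv(a(x)Du)+\bb(x)\cdot Du
\end{equation}
continuity of the matrix $a$ is not enough. H\"older continuous matrices were
treated by R.~Finn and D.~Gilbarg \cite{FG57} in the plane; see \cite{SdL15}
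for higher dimensions. D.E.~Apushkinskaya and A.I.~Nazarov \cite{AN19} proved
the principle for a Dini continuous matrix, a drift in a weighted Kato class,
and a domain with an interior Dini paraboloid. They did the same for
\begin{equation}\label{M}
\cM u:=\cM_0u+\bb(x;t)\cdot Du,\qquad \cM_0u:=\partial_tu-\dv(a(x;t)Du).
\end{equation}
Their two proofs flatten the boundary and reach a barrier through a chain of
three boundary value problems. They rely on gradient bounds for Green
functions of operators with Dini coefficients \cite{GW82}, \cite{CKP12}, and
on an adaptation of the Harnack inequality of \cite{Zh96}.

Later, F.~Rend\'on, B.~Sirakov and M.~Soares \cite{RSS22} treated elliptic
operators with $a$ of Dini mean oscillation and $\bb\in L^q$, $q>n$. They avoid
Green functions, using the global $\mathcal C^1$ estimates of \cite{DEK18} and
the weak Harnack inequality. See also \cite{DJV23} for rougher boundaries and
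\cite{SS26} for sharp quantitative versions. These results do not cover the
drifts of \cite{AN19}.
\medskip

The aim of this paper is to prove both main theorems of \cite{AN19} without
regularity theory, Green functions for variable coefficients, Harnack
inequalities or flattening. The main observation is that \textit{no equation
containing the drift has to be solved.} It suffices to find a barrier $v$ with
$$
\cM_0v=-8|\bb|,\qquad |Dv|\le 15/2 .
$$
Indeed, $|Du|<8\ep$ near the interior minimum points of $u-\ep v$. There
$u-\ep v$ is a supersolution for $\cM_0$, and the comparison takes one
integration by parts. Our barrier is an explicit function plus a correction
with small gradient. It also gives the strong maximum principle, and the
elliptic theorem is the stationary case of the parabolic one.

In \cite{AN19} the parabolic drift is subject to two Kato conditions, one
backward and one forward in time, and Remark~8 there asks whether the second
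is needed. We use only the first.

Several ingredients are borrowed. The coefficients are frozen at the point
where the gradient is estimated, as in \cite[Lemma~2.2 and Theorem~3.3]{AN19},
which follow \cite{FG57}. The comparison takes place in a parabolic version of
the pseudo-balls of \cite{ABMMZ11}. Reading the gradient at a contact point,
and correcting a test function by solving an auxiliary equation, are familiar
from the theory of viscosity solutions; see, e.g., \cite{CCKS96}. Deriving the
strong maximum principle by touching the zero set is the classical method of
Hopf and Nirenberg.

\subsection{Notation and conventions}

We write $x=(x',x_n)\in\R^n$, $e_n=(0,\dots,0,1)$ and $\R^n_+=\{x_n>0\}$.
Further,

\noindent $X=(x;t)$ and $Y=(y;s)$ are points of $\R^{n+1}$, and
$|X|=\sqrt{|x|^2+|t|}$;

\noindent $B_r(x)$ is an open ball, $Q_r(X)=B_r(x)\times(t-r^2,t)$,
$B_r=B_r(0)$, $Q_r=Q_r(0)$;

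\noindent $D$ and $\dv$ act on the spatial variables;

\noindent $\chi_E$ is the indicator of $E$, and $f_+=\max\{f,0\}$.

\noindent Matrices carry the Euclidean norm, and inequalities between them
refer to quadratic forms. The class $\mathcal C^{1,0}_{x,t}(\overline Q)$
consists of the functions $u$ with $u,Du\in\mathcal C(\overline Q)$.

\begin{definition}
A nondecreasing function $\sigma:[0,\infty)\to[0,\infty)$ with $\sigma(0)=0$
is of class $\cD$ if $\sigma(\tau)/\tau$ is nonincreasing and
$$
\cJ_\sigma(r):=\int_0^r\frac{\sigma(\tau)}{\tau}\,d\tau<\infty .
$$
A function $g$ \textit{has modulus} $\sigma$ if
$|g(X)-g(Y)|\le\sigma(|X-Y|)$ on its domain.
\end{definition}

\begin{remark}\label{rem-sigma}
A modulus given on $[0,1]$ is continued by the constant $\sigma(1)$. Since
$\cD$ is closed under addition, one $\sigma$ can serve both the coefficients
and the boundary, and we may enlarge it when convenient. Every $\sigma\in\cD$
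is subadditive and continuous, and $\int_0^r\sigma\ge r\sigma(r)/2$. The map
$\xi\mapsto\sigma(|\xi|)\xi/|\xi|$ of a Euclidean space has modulus $3\sigma$:
for $0<|\xi|\le|\tilde\xi|$ and $\delta=|\xi-\tilde\xi|$ its increment is at
most
$$
\sigma(|\tilde\xi|)-\sigma(|\xi|)+2\sigma(|\xi|)\min\{1,\delta/|\xi|\}
\le3\sigma(\delta).
$$
\end{remark}

Constants denoted by $C$, with or without indices, depend only on $n$ and on
the numbers $\nu$ and $\gamma$ introduced below.

\section{Elliptic case}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, and put
$d(x)=\dist(x,\partial\Omega)$. The \textit{interior
$\mathcal C^{1,\cD}$-paraboloid condition} holds at $x^0\in\partial\Omega$ if,
in suitable Cartesian coordinates centered at $x^0$, the domain coincides near
the origin with $\{x_n>F(x')\}$, where
$$
F\in\mathcal C^1,\qquad F(0)=0,\qquad F(x')\le|x'|\,\sigma(|x'|),\qquad
\sigma\in\cD .
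$$
The exterior normal at $x^0$ is then $\mathbf n=-e_n$. The coefficients of
\eqref{L} are required to satisfy
\begin{equation}\label{a}
\nu I\le a\le\nu^{-1}I\quad(\nu>0),\qquad a\ \text{has modulus}\ \sigma\in\cD,
\end{equation}
and
\begin{equation}\label{b-ell}
\omega(r):=\sup_{x\in\Omega}\int\limits_{B_r(x)\cap\Omega}
\frac{|\bb(y)|}{|x-y|^{n-1}}\,\frac{d(y)}{d(y)+|x-y|}\,dy\to0
\quad\text{as } r\to0 .
\end{equation}

\begin{thm}[{\cite[Theorem 2.1]{AN19}}]\label{thm-ell}
Assume \eqref{a} and \eqref{b-ell}. Let $u\in\mathcal C^1(\overline\Omega)$ be
nonconstant, with $\cL u\ge0$ weakly in $\Omega$. If $u$ attains its minimum
at a point $x^0\in\partial\Omega$ where the interior
$\mathcal C^{1,\cD}$-paraboloid condition holds, then
$\dfrac{\partial u}{\partial\mathbf n}(x^0)<0$.
\end{thm}

We deduce this from two lemmas of Section~\ref{sec-par}, whose proofs do not
use it.

\begin{proof}
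Let $x^0=0$ and $u(0)=0$. Regard $u$, $a$ and $\bb$ as functions on
$Q=\Omega\times(-1,1)$ that do not depend on time. Then $\cM u\ge0$. The
distance $d_p$ in \eqref{b-par} below satisfies $d_p(Y)\le d(y)$, and
$$
\int_0^\infty\tau^{-(n+1)/2}e^{-\gamma|x-y|^2/\tau}\,d\tau=C|x-y|^{1-n}.
$$
Hence $\omega_p^-\le C\omega$, and \eqref{b-par} holds. By
Lemma~\ref{lem-strong}, positivity of $u$ spreads along every segment in
$\Omega$. Thus $u>0$ in $\Omega$, and Lemma~\ref{lem-local} gives
$D_nu(0)>0$.
\end{proof}

\begin{remark}
For $n=1$ the statement is immediate. In that case \eqref{b-ell} gives
$b\in L^1(\Omega)$, and $\cL u\ge0$ says that $au'\exp(-\int b/a)$ is
nonincreasing.
\end{remark}

\section{Parabolic case}\label{sec-par}

Let $Q\subset\R^{n+1}$ be a bounded domain, and put
$d_p(Y)=\sup\{r:Q_r(Y)\subset Q\}$. The \textit{parabolic interior
$\mathcal C^{1,\cD}$-paraboloid condition} holds at $X^0\in\partial Q$ if,
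after moving $X^0$ to the origin and making an orthogonal change of $x$, the
set $Q\cap\{t<0\}$ coincides near the origin with $\{x_n>F(x';t),\ t<0\}$,
where $F\in\mathcal C^1$, $F(0;0)=0$ and
\begin{equation}\label{F}
F(x';t)\le\sqrt{|x'|^2-t}\;\sigma\big(\sqrt{|x'|^2-t}\,\big)
\quad\text{for } t\le0 .
\end{equation}
The spatial exterior normal at $X^0$ is again $\mathbf n=-e_n$.

Fix any $\gamma\in(0,\nu/4)$ and put
$\Phi(x;t)=t^{-(n+1)/2}e^{-\gamma|x|^2/t}$ for $t>0$. Throughout this section
the matrix in \eqref{M} satisfies \eqref{a} in $Q$, and, as $r\to0$,
\begin{equation}\label{b-par}
\omega_p^-(r):=\sup_{X\in Q}\int\limits_{Q_r(X)\cap Q}
|\bb(Y)|\,\Phi(X-Y)\,\frac{d_p(Y)}{d_p(Y)+|X-Y|}\,dY\to0 .
\end{equation}
In particular, $\bb\in L^1_{\rm loc}(Q)$. By a \textit{supersolution} we mean
a function $u\in\mathcal C(\overline Q)$ with $Du\in\mathcal C(Q)$ such that
$\cM u\ge0$ in $Q$ in the sense of distributions.

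\begin{definition}
The \textit{dependence set} of $X^0\in\overline Q$ consists of the points of
$\overline Q$ from which $X^0$ can be reached by a continuous path that has
strictly increasing time and lies in $Q$, except possibly for its endpoints.
\end{definition}

\begin{thm}\label{thm-par}
Assume \eqref{a} and \eqref{b-par}. Let a supersolution
$u\in\mathcal C^{1,0}_{x,t}(\overline Q)$ attain its minimum at a point
$X^0\in\partial Q$ where the parabolic interior
$\mathcal C^{1,\cD}$-paraboloid condition holds. If $u$ is nonconstant on the
dependence set of $X^0$, then $\dfrac{\partial u}{\partial\mathbf n}(X^0)<0$.
\end{thm}

\begin{remark}
This contains \cite[Theorem~3.1]{AN19}. Our $d_p$ does not exceed the distance
used there. The number $\gamma$ there is the exponent in a Gaussian bound for
gradients of Green functions, and the matrix $a=\nu^{-1}I$ shows that such an
exponent is less than $\nu/4$. Finally, \cite{AN19} also assumes
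$\omega_p^+(r)\to0$, where $\omega_p^+$ is the analogue of $\omega_p^-$ with
integration over $s>t$. This does not follow from \eqref{b-par}: for
$Q=B_1\times(-\frac12,\frac12)$ and
$|\bb|=\chi_{\{t>0\}}\,t^{-1/2}/\log(1/t)$, condition \eqref{b-par} holds
while $\omega_p^+\equiv\infty$.
\end{remark}

\begin{remark}
We may and do assume that $a$ is bounded and satisfies \eqref{a} on all of
$\R^{n+1}$. Indeed, extend each entry by McShane's formula
$\inf_{Y\in Q}\big(a^{ij}(Y)+\sigma(|X-Y|)\big)$, and take the nearest matrix
in the closed convex hull of $a(Q)$. This only replaces $\sigma$ by $n\sigma$.
\end{remark}

We first record two bounds for the heat kernel of a half-space. For a constant
symmetric matrix $A$ with $\nu I\le A\le\nu^{-1}I$, put
$|x|_A^2=A^{-1}x\cdot x$ and
\begin{gather*}
E(x,\tau)=\frac{\exp(-|x|_A^2/4\tau)}{(4\pi\tau)^{n/2}\sqrt{\det A}},\qquad
y^*=y-\frac{2y_n}{A^{nn}}\,Ae_n,\\
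\Gamma(x,y,\tau)=E(x-y,\tau)-E(x-y^*,\tau).
\end{gather*}
The map $y\mapsto y^*$ is the reflection in $\{y_n=0\}$ that preserves
$|\cdot|_A$. Hence $\partial_\tau\Gamma=\dv_y(AD_y\Gamma)$, and $\Gamma=0$ for
$y_n=0$. We also put
$$
k(X,Y)=\Phi(X-Y)\,\frac{y_n}{y_n+|X-Y|},\qquad\text{so that}\quad
k(X,Y)\le\frac{C}{|X-Y|^{n+1}} .
$$

\begin{lemma}\label{lem-kernel}
For $x,y\in\R^n_+$ and $\tau=t-s>0$,
$$
|D_x\Gamma(x,y,\tau)|\le C\,k(X,Y),\qquad
|D_xD_y\Gamma(x,y,\tau)|\le C|X-Y|^{-n-2}.
$$
\end{lemma}

\begin{proof}
Fix $\gamma<\gamma_1<\gamma_2<\nu/4$. Since
$|x-y^*|_A^2\ge|x-y|_A^2\ge\nu|x-y|^2$, differentiation gives
$$
|D_x\Gamma|+\sqrt\tau\,|D_xD_y\Gamma|
\le C\tau^{-(n+1)/2}e^{-\gamma_2|x-y|^2/\tau}.
$$
The second bound follows. If $y_n\le\sqrt\tau$, we integrate
$D_{y_n}D_x\Gamma$ from the plane $y_n=0$, where $D_x\Gamma$ vanishes. Along
this segment $|x-y|$ changes by at most $\sqrt\tau$. So in all cases
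$$
|D_x\Gamma|\le C\min\Big\{1,\frac{y_n}{\sqrt\tau}\Big\}\,
\tau^{-(n+1)/2}e^{-\gamma_1|x-y|^2/\tau}.
$$
The minimum is at most $\frac{2|X-Y|}{\sqrt\tau}\cdot\frac{y_n}{y_n+|X-Y|}$,
and the first of these factors is absorbed by lowering $\gamma_1$ to $\gamma$.
\end{proof}

The next lemma provides the correction term of the barrier. For $0<T\le1$ put
$$
\Pi=\R^n_+\times(-T,0),\qquad
[f]=\sup_{X\in\Pi}\int_{\Pi\cap\{s<t\}}k(X,Y)\,|f(Y)|\,dY .
$$
For $\mu\in\cD$ we shall use the kernel
\begin{equation}\label{K}
K_\mu(X)=\frac{\mu(\sqrt t)}{\sqrt t}\,\frac{\chi_{\{0<t<T\}}}{|X|^{n+1}},
\qquad
\|K_\mu\|_{L^1}=C\int_0^T\frac{\mu(\sqrt t)}{t}\,dt=2C\cJ_\mu(\sqrt T).
\end{equation}

\begin{lemma}\label{lem-w}
There is a constant $C_1$ with the following property. Let $a$ and a vector
field $g$ have modulus $\mu\in\cD$ in $\Pi$, let $f$ and $g$ vanish outside a
bounded set, and let
\begin{equation}\label{small}
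C_1\big([f]+\cJ_\mu(\sqrt T)\big)\le1 .
\end{equation}
Then the equation $\cM_0w=f+\dv g$ has a distributional solution in $\Pi$ that
is continuous for $-T\le t<0$ and satisfies
$$
w(\cdot\,;-T)=0,\qquad |Dw|\le1/2,\qquad |w|\le x_n/2 .
$$
\end{lemma}

\begin{proof}
Suppose first that $f$ is bounded. We use the basic existence theorem
\cite[Chapter~3]{LM72}: for a bounded uniformly elliptic matrix and
$f,g\in L^2(\Pi)$, the equation has a unique solution
$$
w\in\mathcal C([-T,0];L^2(\R^n_+))\cap L^2(-T,0;H^1_0(\R^n_+)),\qquad
w(\cdot\,;-T)=0,
$$
and this solution obeys the energy identity. Extend $w$ and $Dw$ by zero
outside $\overline\Pi$.

Take $X\in\Pi$ such that $w(\cdot\,;t)\in H^1_0(\R^n_+)$ and $x$ is a Lebesgue
point of $Dw(\cdot\,;t)$. Let $A$ be the symmetric part of $a(X)$. We test the
equation on $\{s<t\}$ with
$$
\eta(Y)=D_{x_i}\Gamma(x,y,t-s+\delta),\qquad\delta>0 .
$$
This function is smooth, decays rapidly in $y$, vanishes for $y_n=0$, and
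solves $\partial_s\eta+\dv(AD\eta)=0$. Also $\int_{\R^n_+}D\eta\,dy=0$.
Therefore
\begin{multline*}
\int_{\R^n_+}(w\eta)(y;t)\,dy=\int_{\Pi\cap\{s<t\}}f\eta\,dY\\
-\int_{\Pi\cap\{s<t\}}\Big(\big(a(Y)-a(X)\big)Dw(Y)+g(Y)-g(X)\Big)
\cdot D\eta\,dY .
\end{multline*}
Let $\delta\to0$. On the left, the first term of $\Gamma$ contributes
$\big(E(\cdot,\delta)*D_iw(\cdot\,;t)\big)(x)\to D_iw(X)$. The contribution of
the reflected term tends to zero, because $|x-y^*|\ge x_n$. On the right,
Lemma~\ref{lem-kernel} gives, uniformly in $\delta$,
$$
|\eta|\le C|X-Y|^{-n-1},\qquad \mu(|X-Y|)\,|D\eta|\le CK_\mu(X-Y).
$$
By dominated convergence and the same lemma, the integral of $f\eta$ has a
limit of absolute value at most $C[f]$. Thus
$$
|Dw|\le C_2\big([f]+\|K_\mu\|_{L^1}\big)+C_2K_\mu*|Dw|\qquad
\text{a.e. in }\Pi .
$$
By \eqref{K} we can choose $C_1$ so that \eqref{small} implies
$C_2([f]+\|K_\mu\|_{L^1})\le1/4$. The function $q=(|Dw|-1/2)_+\in L^2$ then
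satisfies $q\le C_2K_\mu*q$. Young's inequality gives
$\|q\|_{L^2}\le\frac14\|q\|_{L^2}$, so $q=0$. Hence $|Dw|\le1/2$, and
consequently $|w|\le x_n/2$.

For general $f$, let $w_j$ be the solution corresponding to
$f_j=f\chi_{\{|f|\le j\}}$. Fix $t_1\in(-T,0)$. Taking a point $X$ with
$t>t_1$ in the definition of $[f]$, we see that $y_nf$ is integrable over
$\Pi\cap\{s<t_1\}$. For $t\le t_1$ the energy identity and the bound
$|w_j-w_l|\le y_n$ give
$$
\tfrac12\|(w_j-w_l)(\cdot\,;t)\|_{L^2}^2\le
\int_{\Pi\cap\{s<t_1\}}|f_j-f_l|\,y_n\,dY\to0\qquad\text{as } j,l\to\infty .
$$
The limit $w\in\mathcal C([-T,0);L^2(\R^n_+))$ inherits the bounds. It solves
the equation, since $Dw_j\to Dw$ weakly-$*$ in $L^\infty$. Being continuous in
$t$ with values in $L^2$ and uniformly Lipschitz in $x$, it is jointly
continuous.
\end{proof}

We now prove the Boundary Point Principle for supersolutions that are known to
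be positive in the paraboloid
$$
P_\rho=\{X\in Q_\rho:\ x_n>|X|\,\sigma(|X|)\}.
$$

\begin{lemma}\label{lem-local}
Let $P_\rho\subset Q$ for some $\rho>0$, and let $u$ be a supersolution that
is positive in $P_\rho$. Then $\liminf\limits_{r\to+0}u(re_n;0)/r>0$.
\end{lemma}

\begin{proof}
\textit{Step 1: the comparison region.} Fix $R\le\rho/2$ so small that
$16\sigma(R)\le1$ and $24C_1\omega_p^-(2R)\le1/2$. Put
$$
h(r)=16\sigma(r)+\frac{2r}{R},\quad H(r)=\int_0^rh,\quad
G=\{X:\ t<0,\ x_n\ge H(|X|)\}.
$$
Then $h\in\cD$ and $H(r)\ge8r\sigma(r)+r^2/R$. In particular, $|Y|\le R$ for
$Y\in G$. If $Y\in G$ and $|X-Y|<y_n/2$, then $|X|<2|Y|\le\rho$ and
$$
x_n>y_n/2\ge4|Y|\,\sigma(|Y|)\ge|X|\,\sigma(|X|).
$$
It follows that $G\subset P_\rho$ and that $d_p(Y)\ge y_n/3$ in $G$.

Since $H$ is convex and increasing, the sections $G_t=\{x:(x;t)\in G\}$ are
compact and convex, and they grow with $t$. Replacing $x$ by its nearest point
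in $G_t$ therefore does not decrease $k(X,Y)$ for any $Y\in G$ with $s<t$.
(If $G_t$ is empty, there are no such $Y$.) So only points $X\in G\subset Q$
matter in the supremum defining $[\,|\bb|\chi_G]$, and for every $T$
\begin{equation}\label{drift}
[\,|\bb|\chi_G]\le3\,\omega_p^-(2R).
\end{equation}

\textit{Step 2: the barrier.} For $t<0$ let $\varphi(X)=x_n-2H(|X|)$. Then
$$
D\varphi=e_n-2h(|X|)\frac{x}{|X|},\qquad
\partial_t\varphi=\frac{h(|X|)}{|X|}.
$$
As $h(R)\le3$, we have $|D\varphi|\le7$ in $G$. Take
$\zeta\in\mathcal C_0^\infty(\R^n)$ equal to $1$ on $B_R$, and set
$$
f=-(8|\bb|+\partial_t\varphi)\chi_G,\qquad g=\zeta\,aD\varphi .
$$
By Remark~\ref{rem-sigma} with $\xi=(x,\sqrt{-t})$, the field $D\varphi$ has
modulus $6h$. Hence $a$ and $g$ have a common modulus $\mu$ in $\Pi$, which is
a multiple of $h$ independent of $T$.

For $X,Y\in\Pi$ with $s<t$ we have $|Y|\ge\sqrt{t-s}$, and so
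$k(X,Y)\,\partial_s\varphi(Y)\le CK_h(X-Y)$. Together with \eqref{K} and
\eqref{drift} this gives
$$
[f]\le24\,\omega_p^-(2R)+C\cJ_h(\sqrt T).
$$
We fix $T$ so small that \eqref{small} holds, take $w$ from
Lemma~\ref{lem-w}, and put $v=\varphi+w$. Then
\begin{equation}\label{v}
\cM_0v=-8|\bb|,\qquad |Dv|\le15/2,\qquad |v-\varphi|\le x_n/2
\end{equation}
in $G\cap\Pi$, the equation being understood in the interior of this set.

\textit{Step 3: comparison.} Since $u>0$ on the compact set $G\cap\{t=-T\}$,
there is $\ep>0$ such that $z:=u-\ep v\ge0$ on it. On the lateral boundary
$x_n=H(|X|)$ we have $v\le-x_n/2$, so $z>0$ there. We claim that $z\ge0$ in
$G\cap\Pi$.

Suppose not. Then for some $t_1<0$ the minimum $m$ of $z$ over the compact set
$S=G\cap\{-T\le t\le t_1\}$ is negative. At any minimum point $X$, the point
$x$ is interior to $G_t$, and for $y$ near $x$
$$
u(y;t)-u(x;t)\ge\ep\big(v(y;t)-v(x;t)\big)\ge-\tfrac{15}{2}\,\ep\,|y-x| .
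$$
Thus $|Du(X)|<8\ep$. By compactness and the continuity of $Du$, there is
$\ell\in(m,0)$ such that $|Du|<8\ep$ in a neighborhood $U$ of
$S\cap\{z\le\ell\}$. We take $\overline U$ inside the interior of $G\cap\Pi$.
By \eqref{v},
\begin{equation}\label{key}
\cM_0z\ge-\bb\cdot Du+8\ep|\bb|\ge0\qquad\text{in } U .
\end{equation}

It remains to test \eqref{key} with $(\ell-z)_+$. Let the subscript $\delta$
denote mollification in $(x;t)$. After shrinking $U$ slightly, we have for
small $\delta$ that $\partial_tz_\delta\ge\dv(aDz)_\delta$ in $U$ and
$z_\delta>\ell$ on $\partial U\cap\{t\le t_1\}$. Multiplying by
$(\ell-z_\delta)_+$ and integrating, we get for every $\tau\le t_1$
$$
\frac12\int\limits_{U\cap\{t=\tau\}}(\ell-z_\delta)_+^2\,dx+
\int\limits_{U\cap\{t<\tau,\ z_\delta<\ell\}}
(aDz)_\delta\cdot Dz_\delta\,dX\le0 .
$$
As $\delta\to0$, the gradients $Dz_\delta$ stay bounded and
$(aDz)_\delta-aDz_\delta\to0$ in $L^2(U)$. So the lower limit of the second
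integral is nonnegative. Hence $z\ge\ell$ in $U\cap\{t\le t_1\}$, which
contradicts $m<\ell$.

We have shown that $u\ge\ep v\ge\ep\big(x_n/2-2H(|X|)\big)$ in $G\cap\Pi$.
Since $H(r)=o(r)$, for small $r$ we may take $x=re_n$ and let $t\to-0$. This
gives $u(re_n;0)\ge\ep(r/2-o(r))$.
\end{proof}

Applied at interior points, the same lemma gives the strong maximum principle.

\begin{lemma}\label{lem-strong}
Let $u\ge0$ be a supersolution, and let $Q$ contain a closed segment along
which time strictly increases. If $u$ is positive at its initial point, then
$u$ is positive on the whole segment.
\end{lemma}

\begin{proof}
Write the segment as $x=\xi(t)$, $t_0\le t\le t_1$. Choose $r>0$ so that the
tube $\{|x-\xi(t)|\le r,\ t_0\le t\le t_1\}$ lies in $Q$ and $u>0$ on its
bottom. Suppose that $u$ has a zero in the tube, and take one with the least
time. Our assumptions are invariant under translations and orthogonal changes
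of $x$. So we may assume that this zero is the origin, that $t_0<0$, and that
$\xi(0)=\lambda e_n$ with $0\le\lambda\le r$. Near the origin
$$
|x-\xi(t)|^2\le\lambda^2-2\lambda x_n+N|X|^2
$$
for some $N$. The right-hand side is less than $r^2$ if $\lambda<r$ and $|X|$
is small, and also if $\lambda=r$ and $x_n>N|X|^2/(2r)$. Hence, after adding
$N\tau/(2r)$ to $\sigma(\tau)$, the tube contains some $P_\rho$. By the choice
of the zero, $u>0$ in $P_\rho$. Now Lemma~\ref{lem-local} gives $D_nu(0)>0$,
which is impossible at an interior minimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-par}]
Let $X^0=0$ and $u(0)=0$. Take $r$ so small that in the cylinder
$$
V=\{|x'|<r,\ |x_n|<2r,\ -r^2<t<0\}
$$
the domain $Q$ is given by $x_n>F(x';t)$, where $F$ satisfies \eqref{F} and
$F<r$.

By assumption, $u$ is positive at the start of some path that leads through
$Q$ to the origin with strictly increasing time. It is then positive at nearby
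points of the path. Any compact part of the path inside $Q$ can be replaced by
an inscribed polygon lying in $Q$. So Lemma~\ref{lem-strong} shows that $u>0$
at all inner points of the path, and in particular at some $Y\in Q\cap V$.

Let $X\in Q\cap V$ with $t>s$. The polygon with vertices
$$
Y,\qquad (y',r;\,s+\delta),\qquad (x',r;\,t-\delta),\qquad X
$$
lies in $Q$ for $\delta=0$, and hence for small $\delta>0$. By
Lemma~\ref{lem-strong}, $u(X)>0$. In view of \eqref{F}, for $\rho=\sqrt{-s}$
we have $P_\rho\subset Q$ and $u>0$ in $P_\rho$. Lemma~\ref{lem-local} now
gives
$$
\frac{\partial u}{\partial\mathbf n}(0)=-D_nu(0)<0,
$$
as required.
\end{proof}

\begin{remark}
The proofs use the continuity of $Du$ only inside the domain. If $Du$ is not
assumed continuous up to the boundary, both theorems hold with the conclusion
of Lemma~\ref{lem-local}. Interior continuity is needed in Step~3, so we make
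no claim about the extension to Sobolev supersolutions mentioned in Remarks~4
and~9 of \cite{AN19}. Nor do we treat the measure-valued drifts of Remarks~5
and~10 there.
\end{remark}

\end{document}
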